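\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fb}{\mathcal{F}_{\rm b}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inrad}{inrad}

\begin{document}

\title[A cosine barrier]{A Cosine Barrier for the Location of Extrema of
Eigenfunctions of Non-Local Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short analytic proof of the Biswas--L\H{o}rinczi bounds on the distance
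between the boundary of a convex domain and a global extremum of a Dirichlet
eigenfunction of $\Psi(-\Delta)+V$, where $\Psi$ is a Bernstein function. The proof
compares the even part of the eigenfunction with a cosine. It covers bounded and
singular potentials, uses neither the Feynman--Kac formula nor exit times, and raises
the universal constant from about $0.083$ to $\frac14\cos 1\approx 0.135$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In \cite{BL} Biswas and L\H{o}rinczi proved the inequality
\begin{equation}\label{BLineq}
\norm{V^-}_{\infty,\cD}-\inf_\cD V^+ +\lambda\;\geq\;\theta\,\Psi(r^{-2}),
\qquad r=\dist(x^*,\partial\cD),
\end{equation}
with $\theta\approx0.0833$. Here $\cD\subset\Rd$ is a bounded convex domain, $\Psi$ is
a Bernstein function vanishing at zero, $V$ is a bounded potential,
$V^\pm=\max\{\pm V,0\}$, and $x^*$ maximizes the modulus of a non-zero solution of
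\begin{equation}\label{ev}
\left\{
\begin{array}{rl}
\Psi(-\Delta)\varphi+V\varphi=\lambda\varphi & \text{in } \cD,\\
\varphi=0 & \text{in } \cD^c.
\end{array}
\right.
\end{equation}
Their main result consists of \eqref{BLineq}, which is \cite[Th.~3.2]{BL}, and a
counterpart for Kato class potentials with $V^-\in L^p$, which is
\cite[Th.~3.1]{BL}. Our purpose is to give a simpler proof of both.

The method of \cite{BL} goes back to Rachh and Steinerberger \cite{RS}, who treated the
Laplacian in simply connected planar domains, and to Biswas \cite{B}, who treated the
fractional Laplacian. One represents $\varphi(x^*)$ by the Feynman--Kac formula and
estimates the probability that the underlying process survives in $\cD$. Related
developments are found in \cite{BL2,LS}. For local operators Magnanini and Poggesi
\cite{MP} have an analytic approach based on gradient estimates, which gives the
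constant $\pi^2/4$ for the principal eigenfunction of $-\Delta$. For general $\Psi$ we
know of no proof other than the original one.

The idea of our proof is easiest to see when $\varphi$ is continuous and \eqref{ev}
holds pointwise. Normalize so that $x^*=0$, $\varphi(0)=1$ and $\cD\subset\{x_1<r\}$,
and let $\Lambda$ be the left hand side of \eqref{BLineq}. For $0<b<\frac12$ put
\begin{equation}\label{idea}
g(x)=\varphi(x)+\varphi(-x)-b\cos(x_1/r).
\end{equation}
At a maximum point $y$ of $g$ we have $g(y)\geq 2-b>1+b$, so that
$\varphi(y)+\varphi(-y)>1$. Both terms must then be positive. Hence $\pm y\in\cD$, and
$|y_1|<r$. Since the cosine is an eigenfunction of $\Psi(-\Delta)$ with eigenvalue
$\Psi(r^{-2})$, the maximum principle gives
\begin{equation}\label{idea2}
0\leq\Psi(-\Delta)g(y)\leq 2\Lambda^+-b\cos(1)\,\Psi(r^{-2}).
\end{equation}
Letting $b\uparrow\frac12$ we get \eqref{BLineq} with the constant $\frac14\cos1$.

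The full proof adds two things to this computation.
\begin{enumerate}
\item[(1)]
\emph{Weak solutions:} Instead of evaluating the equation at $y$, we test it with
$(g-1-b)^+$ (Lemma~\ref{key}). This replaces both the Feynman--Kac representation for
the killed process \cite[Lem.~3.1]{BL} and the estimate of the survival probability. No
regularity of $\varphi$ is needed.
\item[(2)]
\emph{Singular potentials:} We subtract from $\varphi$ the free resolvent of $V^-$, and
apply the same lemma. This replaces the exponential moment estimate of \cite{BL}, which
rests on a heat kernel bound from \cite{BGR}, an expansion in iterated integrals, and
the growth of the Mittag-Leffler function.
\end{enumerate}

The tools themselves are classical. Cosines are standard test functions in estimates of
exit times from balls; see \cite{Sch}, \cite[Sect.~4]{San} and the survey \cite{KS}.
Testing with a truncation is Stampacchia's method \cite{St}, and the forms $\cE_t$ below
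come from Dirichlet form theory \cite[Sect.~1.3]{FOT}. Smallness of the resolvent of a
potential is a familiar way of using the Kato condition \cite{CMS}, and the passage from
a kernel bound to an $L^p$--$L^\infty$ bound is as in \cite{BL}. What we add is the
observation that reflection through $x^*$ turns the supporting half-space into a slab, on
which one cosine is a barrier for every $\Psi$.

Section~2 collects the facts about $\Psi(-\Delta)$ that we need. In Section~3 we specify
the notion of solution, state and prove the two theorems, and comment on their scope.

\section{\textbf{Bernstein functions of the Laplacian and their quadratic forms}}

Let $\mathcal B_0$ be the set of Bernstein functions vanishing at zero, that is, of
functions
\[
\Psi(s)=as+\int_{(0,\infty)}(1-e^{-sy})\,m(\D y),\qquad s\geq0,
\]
where $a\geq0$ and $m$ is a measure with $\int\min\{y,1\}\,m(\D y)<\infty$. Throughout,
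$\Psi\in\mathcal B_0$ and $\Psi\not\equiv0$. Then $\Psi$ is continuous, non-decreasing,
concave, and positive on $(0,\infty)$.

We quote one result: $e^{-t\Psi}$ is the Laplace transform of a probability measure on
$[0,\infty)$, for every $t>0$ \cite[Th.~5.2]{SSV}. Mixing centered Gaussian laws with
respect to this measure produces a symmetric probability measure $\pi_t$ on $\Rd$ with
\begin{equation}\label{pit}
\int_\Rd e^{i\xi\cdot y}\,\pi_t(\D y)=e^{-t\Psi(|\xi|^2)}.
\end{equation}
Put $P_tf=\pi_t*f$, so that $P_t=e^{-t\Psi(-\Delta)}$ on $L^2(\Rd)$. As
$\pi_t\to\delta_0$ weakly when $t\downarrow0$, these operators form a strongly continuous
contraction semigroup on $L^1(\Rd)$ as well. On bounded functions $P_t$ preserves order,
fixes constants, commutes with the reflection $x\mapsto-x$, and satisfies
\begin{equation}\label{cos}
P_t\cos(\xi\cdot x)=e^{-t\Psi(|\xi|^2)}\cos(\xi\cdot x).
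\end{equation}

We work with real functions, and write $\langle f,g\rangle=\int fg$ and $\widehat f$ for
the unitary Fourier transform. The quadratic form of $\Psi(-\Delta)$ and its domain are
\[
\cE(f,g)=\int_\Rd\Psi(|\xi|^2)\,\widehat f\;\overline{\widehat g}\,\D\xi,\qquad
\cF=\{f\in L^2(\Rd):\cE(f,f)<\infty\}.
\]
We give $\cF$ the norm $(\cE(f,f)+\norm{f}_2^2)^{1/2}$, and let
$\Fb=\cF\cap L^\infty(\Rd)$. On $L^2(\Rd)$ define the non-negative symmetric forms
\[
\cE_t(f,g)=\frac1t\langle f-P_tf,g\rangle
=\int_\Rd\frac{1-e^{-t\Psi(|\xi|^2)}}{t}\,\widehat f\;\overline{\widehat g}\,\D\xi .
\]
The multiplier increases to $\Psi(|\xi|^2)$ as $t\downarrow0$. Therefore
\begin{equation}\label{conv}
\cE_t(f,f)\uparrow\cE(f,f)\in[0,\infty]\quad(f\in L^2),\qquad
\cE_t(f,g)\to\cE(f,g)\quad(f,g\in\cF).
\end{equation}

\section{\textbf{Bounds on the location of extrema}}

\subsection{Weak solutions of the Dirichlet--Schr\"odinger problem}

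From now on $\cD\subset\Rd$, $d\geq1$, is bounded, open and convex, and
$\delta(x)=\dist(x,\partial\cD)$. We denote the norm of $L^p(\cD)$ by
$\norm{\cdot}_{p,\cD}$.

Our standing assumption on the potential is $V\in L^1(\cD)$. This includes the
$\Psi$-Kato class of \cite{BL}. Indeed, for $V$ in that class, $f=|V|\Ind_\cD$ satisfies
$\int_0^tP_sf\,\D s\leq1$ for some $t>0$, by definition. Take a ball $B$ so large that
$P_s\Ind_B\geq\frac12$ on $\cD$ for all $s\leq t$. Integration over $B$ gives
$\frac t2\int f\leq|B|$.

A bounded \emph{weak solution} of \eqref{ev} is a function $\varphi\in\Fb$ which vanishes
outside $\cD$ and satisfies
\begin{equation}\label{weak}
\cE(\varphi,v)=\int_\cD(\lambda-V)\varphi v
\end{equation}
for all $v\in C_{\rm c}^\infty(\cD)$. Every bounded eigenfunction of the Friedrichs
extension considered in \cite{BL} is such a solution.

As usual, \eqref{weak} extends to all $v\in\Fb$ vanishing outside $\cD$. To see this,
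place the origin in $\cD$ and let $v_\gamma(x)=v(\gamma x)$, $1<\gamma\leq2$. By
convexity $v_\gamma$ has compact support in $\cD$. Since $\Psi(4s)\leq4\Psi(s)$, these
dilations are uniformly bounded on $\cF$. As $\gamma\downarrow1$ they converge to the
identity on the dense set of Schwartz functions, and hence on all of $\cF$. By mollifying
$v_\gamma$ we obtain functions in $C_{\rm c}^\infty(\cD)$, bounded by $\norm{v}_\infty$,
which tend to $v$ in $\cF$ and almost everywhere. Both sides of \eqref{weak} pass to the
limit.

Since $\varphi$ is defined up to null sets, we say that $|\varphi|$ \emph{attains a
global maximum at} $x^*\in\cD$ if its essential supremum over every neighbourhood of
$x^*$ equals $\norm{\varphi}_\infty<\infty$. For continuous $\varphi$ this is the
ordinary meaning.

\subsection{The distance from an extremum to the boundary}

For singular potentials we impose the same scaling condition as \cite{BL}.

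\begin{assumption}\label{WLSC}
There are $\mu>0$ and $\underline c\in(0,1]$ such that
$\Psi(\gamma s)\geq\underline c\,\gamma^\mu\Psi(s)$ for all $s>0$, $\gamma\geq1$.
\end{assumption}

In both theorems $\varphi$ is a non-zero weak solution of \eqref{ev}, $|\varphi|$ attains
a global maximum at $x^*\in\cD$, and $r=\delta(x^*)$. They contain the theorems of
\cite{BL} bearing the same numbers.

\begin{theorem}\label{Tp}
Let Assumption~\ref{WLSC} hold, and let $V^-\in L^p(\cD)$, where $1\leq p\leq\infty$ and
$p>\frac d{2\mu}$. Put $\eta=1-\frac d{2\mu p}$ and $R=\inrad\cD$. Then
\begin{equation}\label{Ep}
\Theta_1\norm{V^-}_{p,\cD}^{1/\eta}-\inf_\cD V^+ +\lambda\;\geq\;\tfrac18\,\Psi(r^{-2}),
\end{equation}
where $\Theta_1=C\big(\underline c\,R^{2\mu}\Psi(R^{-2})\big)^{1-1/\eta}$, and $C>0$
depends only on $d$, $\mu$ and $\eta$.
\end{theorem}

\begin{theorem}\label{Tinf}
Let $V^-\in L^\infty(\cD)$, and put $\theta_0=\frac14\cos1=0.1350\ldots$ Then
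\begin{equation}\label{Einf}
\Lambda:=\norm{V^-}_{\infty,\cD}-\inf_\cD V^+ +\lambda\;\geq\;\theta_0\,\Psi(r^{-2}).
\end{equation}
For strictly increasing $\Psi$ this gives
$r\geq\big(\Psi^{-1}(\Lambda/\theta_0)\big)^{-1/2}$, where $\Psi^{-1}=\infty$ above the
range of $\Psi$.
\end{theorem}

Both follow from the next lemma, which is the weak form of
\eqref{idea}--\eqref{idea2}.

\begin{lemma}\label{key}
Let $K\geq0$, and let $u\in\Fb$ satisfy $u\leq\Ind_\cD$. Suppose that
$\cE(u,v)\leq K\int v$ for every non-negative $v\in\Fb$ vanishing on $\{u\leq0\}$. Then
\begin{equation}\label{Ekey}
\theta_0\,(2u(x)-1)\,\Psi(\delta(x)^{-2})\leq K\quad\text{for almost every }x\in\cD.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider a Lebesgue point of $u$ at which $u>\frac12$, and we take it as
the origin. The supporting hyperplane at a nearest boundary point provides $\xi\in\Rd$
with $|\xi|=1/\delta(0)$ and $\xi\cdot x<1$ on $\cD$. For $0<b<u(0)-\frac12$ define
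\[
w(x)=u(x)+u(-x)-1-b\big(1+\cos(\xi\cdot x)\big),\qquad v=w^+ .
\]
The function $v$ is bounded and even. Also $\int v>0$, because the origin is a Lebesgue
point of $w$ and $w(0)>0$. If $v(x)>0$, then $u(x)+u(-x)>1$. As $u\leq\Ind_\cD$, both
terms are positive and $\pm x\in\cD$, so $|\xi\cdot x|<1$. Thus
\begin{equation}\label{supp}
v(x)>0\quad\Longrightarrow\quad x\in\cD,\quad u(x)>0,\quad\cos(\xi\cdot x)>\cos1 .
\end{equation}

We have $wv=v^2$ and $P_tw\leq P_tv$, whence
$\langle v-P_tv,v\rangle\leq\langle w-P_tw,v\rangle$. On the right hand side the
constants drop out, $u(x)$ and $u(-x)$ contribute equally since $v$ is even, and the
cosine is handled by \eqref{cos} and \eqref{supp}. This gives
\begin{equation}\label{main}
\cE_t(v,v)+b\cos(1)\,\frac{1-e^{-t\Psi(|\xi|^2)}}{t}\int v\;\leq\;2\,\cE_t(u,v).
\end{equation}
In particular $\cE_t(v,v)\leq2\cE_t(u,v)$, and the Cauchy--Schwarz inequality yields
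$\cE_t(v,v)\leq4\cE_t(u,u)\leq4\cE(u,u)$. So $v\in\Fb$ by \eqref{conv}, and by
\eqref{supp} the hypothesis applies to $v$. Dropping the first term of \eqref{main} and
letting $t\downarrow0$, we obtain
\[
b\cos(1)\,\Psi(|\xi|^2)\int v\leq2\,\cE(u,v)\leq2K\int v .
\]
Divide by $2\int v$ and let $b\uparrow u(0)-\frac12$.
\end{proof}

In the two proofs below we normalize $\norm{\varphi}_\infty=1$.

\begin{proof}[Proof of Theorem~\ref{Tinf}]
For $u=\pm\varphi$ we have $(\lambda-V)u\leq\Lambda u\leq\Lambda^+$ on $\{u>0\}$. By
\eqref{weak}, Lemma~\ref{key} applies to both signs with $K=\Lambda^+$. Hence
$\theta_0(2|\varphi(x)|-1)\Psi(\delta(x)^{-2})\leq\Lambda^+$ for almost every $x\in\cD$.
Among these points choose $x_n\to x^*$ with $|\varphi(x_n)|\to1$. In the limit
$\Lambda^+\geq\theta_0\Psi(r^{-2})>0$, which is \eqref{Einf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tp}]
Let $f=V^-\Ind_\cD\in L^1(\Rd)\cap L^p(\Rd)$, $\varepsilon=\frac1{200}$ and
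$\omega=\varepsilon\underline c\,\Psi(R^{-2})$.

\medskip\noindent
\emph{Step 1: A resolvent of $f$ is small.}
We have $\Psi(s)\geq\omega(R^{2\mu}s^\mu-1)$ for all $s\geq0$. This is trivial for
$s\leq R^{-2}$, and otherwise it follows from Assumption~\ref{WLSC}. By \eqref{pit} and
Fourier inversion, $\pi_t$ has a density bounded by
\[
(2\pi)^{-d}\int_\Rd e^{-t\Psi(|\xi|^2)}\,\D\xi
\leq Ae^{\omega t}(\omega R^{2\mu}t)^{-\frac d{2\mu}},\qquad
A=(2\pi)^{-d}\int_\Rd e^{-|\xi|^{2\mu}}\,\D\xi .
\]
Jensen's inequality $P_tf\leq(P_tf^p)^{1/p}$ then gives
\[
\norm{P_tf}_\infty\leq A^{1/p}e^{\omega t}(\omega R^{2\mu}t)^{\eta-1}\norm{f}_p ,
\]
a bound which is obvious for $p=\infty$. Define $\Theta_1$, $q$ and $h$ by
\[
\varepsilon\,\Theta_1^\eta=A^{1/p}\,\Gamma(\eta)\,(\omega R^{2\mu})^{\eta-1},\qquad
q=\omega+\Theta_1\norm{f}_p^{1/\eta},\qquad
h=\int_0^\infty e^{-qt}P_tf\,\D t .
\]
Then $\Theta_1$ has the stated form. If $f=0$ then $h=0$, and otherwise
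\[
0\leq h\leq\varepsilon\,\Theta_1^\eta\,\norm{f}_p\,(q-\omega)^{-\eta}=\varepsilon .
\]
In particular $h\in L^1\cap L^\infty\subset L^2$. The identity
$P_th=e^{qt}\big(h-\int_0^te^{-qs}P_sf\,\D s\big)$ shows that $(h-P_th)/t\to f-qh$ in
$L^1$ as $t\downarrow0$. Pairing this first with $h$ and then with $v\in\Fb$, we get from
\eqref{conv}
\begin{equation}\label{res}
h\in\Fb,\qquad\cE(h,v)=\langle f-qh,v\rangle\quad(v\in\Fb).
\end{equation}

\medskip\noindent
\emph{Step 2: Subtracting it removes the singularity.}
Let $u=\varphi-h$, so that $u\in\Fb$ and $u\leq\Ind_\cD$. By \eqref{weak} and
\eqref{res}, for $v\in\Fb$ vanishing outside $\cD$,
\[
\cE(u,v)=\int_\cD\big[(\lambda-V^+)\varphi+V^-(\varphi-1)+qh\big]\,v .
\]
On $\{u>0\}$ we have $0\leq h<\varphi\leq1$, so there the bracket is at most
\[
(\lambda-V^+ +q)\varphi\leq K:=\big(\lambda-\inf_\cD V^+ +q\big)^+ .
\]
Thus Lemma~\ref{key} applies to $\varphi-h$, and likewise to $-\varphi-h$. It gives
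$\theta_0(2|\varphi|-1-2\varepsilon)\Psi(\delta^{-2})\leq K$ almost everywhere in $\cD$.
Approaching $x^*$ as before, we find $K\geq\theta_0(1-2\varepsilon)\Psi(r^{-2})>0$.
Finally, $r\leq R$ implies $\omega\leq\varepsilon\Psi(r^{-2})$, and so
\[
\Theta_1\norm{f}_p^{1/\eta}-\inf_\cD V^+ +\lambda=K-\omega
\geq\big(\theta_0(1-2\varepsilon)-\varepsilon\big)\Psi(r^{-2})
\geq\tfrac18\,\Psi(r^{-2}).\qedhere
\]
\end{proof}

\subsection{Consequences and comments}

\begin{remark}[The constant $\Theta_1$]
For $\Psi(s)=s^{\alpha/2}$ and $\mu=\alpha/2$ we have $R^{2\mu}\Psi(R^{-2})=1$. Then
$\Theta_1$ does not depend on $\cD$, and we recover \cite[Cor.~3.1]{BL}. In general the
dependence of $\Theta_1$ on the inradius involves the value $\Psi(R^{-2})$, both here and
in the proof in \cite{BL}. Such a dependence on the normalization of $\Psi$ cannot be
avoided. Take $\cD=(0,\pi)$, $\Psi(s)=\tau s$, $V=-\tau\Ind_\cD$,
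$\varphi=\Ind_\cD\sin$, $\lambda=0$ and $p=\mu=\underline c=1$. Then \eqref{Ep}, with any
fixed positive constant in place of $\frac18$, forces $\Theta_1$ to be at least of order
$1/\tau$. This is the order given by Theorem~\ref{Tp}.
\end{remark}

\begin{remark}[The range of $p$]
The condition $p\geq1$ follows from $p>\frac d{2\mu}$ when $d\geq2$, since concavity
forces $\mu\leq1$. For $d=1$ it is implicit in \cite{BL}, where H\"older's inequality is
used, and it is necessary. Indeed, let $\Psi(s)=s$, $\cD=(-1,1)$ and
$V=-3n\Ind_{(0,1/n)}$. The trial function $1-|x|$ shows that the principal eigenvalue is
below $-1$ for large $n$, whereas $\norm{V}_p\to0$ if $p<1$.
\end{remark}

\begin{remark}[Other readings of the equation]
For complex $\varphi$ the same proofs work with $\operatorname{Re}(e^{i\beta}\varphi)$,
$\beta\in\mathbb Q$, in place of $\pm\varphi$. If $\Psi$ is bounded, then
$\Psi(-\Delta)g(x)=\int(g(x)-g(x+y))\,\nu(\D y)$ for a finite symmetric measure $\nu$,
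and solutions may be discontinuous. One may then wish to read the equation, the maximum
and the bounds on $V$ pointwise. In that case \eqref{idea}--\eqref{idea2} prove
\eqref{Einf} directly: choose $y$ with $g(y)>\sup g-\epsilon$, note that
$\Psi(-\Delta)g(y)\geq-\epsilon\,\nu(\Rd)$, and let $\epsilon\downarrow0$.
\end{remark}

\begin{remark}[Spectral bounds]
Since $r\leq\inrad\cD$, Theorem~\ref{Tinf} gives
$\Lambda\geq\theta_0\Psi((\inrad\cD)^{-2})$. The hot-spot and Faber--Krahn inequalities
deduced from \eqref{BLineq} in \cite[Sect.~3.3]{BL} likewise hold with $\theta_0$ in
place of $\theta$. We do not claim that $\theta_0$ is optimal.
\end{remark}

\end{document}
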